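\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\var}{\text{\rm -var}}

\begin{document}

\title{Distance bounds for Gaussian rough paths by repeated halving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the bounds of Riedel and Xu for the distance between the signatures of two Gaussian processes whose covariances have finite $\rho$-variation, $\rho<3/2$. Each iterated integral is expanded over successive halvings of the time interval, and one geometric series dominates the expansion on all levels. The estimates need only Chen's identity, H\"older's inequality and the moments of a real Gaussian variable.

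The proof also shows that no regularity of the cross-covariance is required. As an application, the time regularity of a lifted Gaussian field can be obtained without estimating the variation of its covariance at two different times.
\end{abstract}

\noindent\textbf{AMS classification:} 60L20, 60G15

\section{Introduction}

In Lyons' theory of rough paths \cite{L98}, the solution of a differential equation driven by a signal $X$ is a locally Lipschitz function of finitely many iterated integrals
\[
\X^n_{s,t}=\int_{s<u_1<\dots<u_n<t}dX_{u_1}\otimes\dots\otimes dX_{u_n}.
\]
To compare equations driven by two signals, it is therefore enough to compare these integrals. For Gaussian signals they were constructed by Coutin and Qian \cite{CQ02} in the fractional Brownian case. Friz and Victoir \cite{FV10G,FV10} then treated all processes with independent components and covariance of finite $\rho$-variation, $\rho<2$.

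Let $X$ and $Y$ be two such processes, jointly Gaussian, and put $\epsilon=\sup_t|X_t-Y_t|_{L^2}$. Assuming that the joint covariance has finite $\rho$-variation, Friz and Riedel \cite{FR14} bounded a suitable variation distance between the lifts by $C\epsilon^\theta$, for any $\theta<2-\rho$. Their proof treats four levels explicitly, using multidimensional Young integrals and the shuffle algebra. Riedel and Xu \cite{RX13} found a shorter route to the exponents $\theta<3-2\rho$ when $\rho<3/2$; for $\rho=1$ this loses nothing. They estimate the second level with the two-dimensional Young inequality \cite{T02} and a control taken from \cite{FV11}. Wiener chaos estimates and a Kolmogorov criterion with two exponents then produce a random control. The third level is reached by a point-removal argument with three regimes, and the others by Lyons' induction.

The textbook account in \cite[Chapter 10]{FH20} also rests on two-dimensional Young estimates. Gassiat and Klose \cite{GK23} avoid these by using the Poincar\'e inequality on Wiener space and Young translation of rough paths. Their bound in terms of $\epsilon$ assumes regularity of the two Cameron--Martin spaces separately. Combined with the embedding of these spaces into paths of finite $\rho$-variation, it gives the exponents $\theta<\frac32-\rho$.

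The purpose of this note is to prove the theorem of Riedel and Xu without any of these tools. Put $\alpha=\frac1{2\rho}$. After a change of time, the increments of $X$ and $Y$ over an interval of length $h$ are of size $h^\alpha$, and those of $X-Y$ are of size
\[
\min(\epsilon,h^\alpha)\le\epsilon^\theta h^{(1-\theta)\alpha}.
\]
Expand the iterated integrals by halving $[0,1]$ again and again. The $h^{-1}$ intervals of length $h$ contribute at most
\begin{equation}\label{heuristic}
h^{-1}\cdot h^{2\alpha}\cdot\epsilon^\theta h^{(1-\theta)\alpha}=\epsilon^\theta h^{(3-\theta)\alpha-1}
\end{equation}
to the difference on level three, and less on the higher levels. On level two one factor $h^\alpha$ is missing. The point of the proof is that independence of the components gives this factor back, by a crude bound on a conditional variance (Lemma \ref{key}). Thus \eqref{heuristic} serves for all levels, and it is summable over $h=2^{-m}$ exactly when $\theta<3-2\rho$. The expansions are estimated directly in $L^q$, and we pass to sample paths only at the end. The result reads as follows.

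\begin{theorem}\label{main}
Let $(X,Y)\colon[0,T]\to\R^d\times\R^d$ be a centered Gaussian process with continuous paths, such that $(X^i,Y^i)$ is independent of $(X^j,Y^j)$ whenever $i\ne j$. Suppose that, for some $\rho\in[1,\frac32)$, the covariances $R_X$ and $R_Y$ both have $\rho$-variation at most $K$. Let
\[
0\le\theta<3-2\rho,\qquad \sigma>\frac{2\rho}{1-\theta},\qquad N\ge1,\qquad q\ge1.
\]
Then, with a constant $C=C(\rho,\theta,\sigma,K,q,N,d)$, the lifts of $X$ and $Y$ satisfy
\[
\big|\varrho^N_{\sigma\var}(\X,\Y)\big|_{L^q}\le C\sup_{t\in[0,T]}|X_t-Y_t|_{L^2}^{\theta}.
\]
\end{theorem}

Since $R_X$ and $R_Y$ are blocks of $R_{(X,Y)}$, the hypothesis holds whenever $R_{(X,Y)}$ has $\rho$-variation at most $K$. The two cases of \cite[Theorem 1.1]{RX13} are then two choices of $\theta$.

\begin{cor}[Riedel, Xu]\label{RX}
Let $(X,Y)$, $\rho$, $K$, $N$ and $q$ be as above, let $\gamma\ge\rho$ and $\sigma>2\gamma$, and put $\epsilon=\sup_t|X_t-Y_t|_{L^2}$.
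\begin{enumerate}
\item If $\frac1{2\gamma}+\frac1\rho>1$, then $|\varrho^N_{\sigma\var}(\X,\Y)|_{L^q}\le C\epsilon^{1-\rho/\gamma}$.
\item If $\frac1{2\gamma}+\frac1\rho\le1$ and $0<\delta<3-2\rho$, then $|\varrho^N_{\sigma\var}(\X,\Y)|_{L^q}\le C\epsilon^{3-2\rho-\delta}$.
\end{enumerate}
Here $C=C(\rho,\gamma,\sigma,K,\delta,q,N,d)$.
\end{cor}

Both statements are proved in Section \ref{sec:proof}.

\begin{remark}
The constants do not depend on $T$, but they may depend on $N$ and $d$. These two parameters are not listed in \cite[Theorem 1.1]{RX13}. They enter the proof given there as well, whose last step takes moments of a random control raised to a power that grows with the level.
\end{remark}

\begin{remark}
Unlike \cite{RX13}, we assume no variation bound on the cross-covariance of $X$ and $Y$, and the condition $\frac1\gamma+\frac1\rho>1$ plays no role. Like \cite{RX13}, we do not reach the larger exponents of \cite{FR14} when $\rho>1$.
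\end{remark}

The devices we use have a long history. The dyadic series for the area goes back to L\'evy \cite{Le40} and was used for rough paths in \cite{CQ02,LLQ02}. The series for the higher levels is Lyons' extension in the dyadic form of the sewing lemma \cite{FP06}. The time change is the usual factorization of a path of finite variation through a H\"older path \cite{CG98}, and the last step is Kolmogorov's chaining, as in \cite[Appendix A]{FV10}. Trading a power of $\epsilon$ against time regularity is central to \cite{FR14,RX13}; here it is done once, on the first level.

Section \ref{sec:rp} fixes the rough path notation. Section \ref{sec:2D} contains the time change and the first two levels, and Section \ref{sec:main} the higher levels and the proof of the theorem. Section \ref{sec:app} gives an application to Gaussian fields. The chaining step is proved in the appendix.

\medskip

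\textsc{Notations.} For an interval $I=[s,t]$ we write $|I|=t-s$, $X_I=X_t-X_s$ and $\X^n_I=\X^n_{s,t}$. The left and right halves of $I$ are $I^-$ and $I^+$, and $\Dcal_m(I)$ is the set of $2^m$ intervals obtained by halving $I$ $m$ times. The \emph{dyadic} intervals are the elements of the sets $\Dcal_m([0,1])$, $m\ge0$. The letter $C$ stands for varying constants that depend only on $\rho,\theta,\sigma,K,d$ and on the level and the moment under consideration.

\section{Notions from rough path theory}\label{sec:rp}

General references are \cite{FV10,FH20}. All tensor powers of $\R^d$, matrices included, carry the Euclidean norm, so that $|a\otimes b|=|a||b|$. Another choice of norms would affect only the constants. A \emph{dissection} of an interval is a subdivision into finitely many consecutive closed intervals.

\begin{definition}
A \emph{multiplicative functional} of degree $N$ is a family $\x^n_{s,t}\in(\R^d)^{\otimes n}$, indexed by $0\le n\le N$ and $0\le s\le t\le T$, with $\x^0_{s,t}=1$ and satisfying Chen's identity
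\[
\x^n_{s,t}=\sum_{k=0}^n\x^k_{s,u}\otimes\x^{n-k}_{u,t},\qquad s\le u\le t.
\]
The inhomogeneous $p$-variation distance of two such functionals is
\[
\varrho^N_{p\var}(\x,\y)=\max_{1\le n\le N}\ \sup_D\Big(\sum_{J\in D}|\x^n_J-\y^n_J|^{p/n}\Big)^{n/p},
\]
where $D$ runs over the dissections of $[0,T]$. We say that $\x$ has \emph{finite $p$-variation} if $\sup_D\sum_{J\in D}|\x^n_J|^{p/n}<\infty$ for $1\le n\le N$.
\end{definition}

Let $2\le p<3$. By \cite[Theorem 2.2.1]{L98}, a continuous multiplicative functional of degree $2$ and finite $p$-variation extends uniquely to one of any higher degree with the same properties. This is how the levels $n\ge3$ are defined.

\section{2D variation and the first two levels}\label{sec:2D}

The covariance $R_X(s,t)=E[X_s\otimes X_t]$ of a centered process has increment $E[X_J\otimes X_{J'}]$ over the rectangle $J\times J'$. Its \emph{$\rho$-variation} on the square $I^2$ is
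\[
V_\rho(R_X;I^2)=\sup_{D,D'}\Big(\sum_{J\in D,\,J'\in D'}\big|E[X_J\otimes X_{J'}]\big|^\rho\Big)^{1/\rho},
\]
where $D$ and $D'$ run over the dissections of $I$. We recall the definition of the lift; see \cite{FV10G} or \cite[Theorem 15.33]{FV10}, together with \cite{FV11}.

\begin{theorem}[Friz, Victoir]\label{FV}
Let $X$ be a continuous centered Gaussian process with independent components, and suppose $V_\rho(R_X;[0,T]^2)<\infty$ for some $\rho\in[1,\frac32)$. There is a random continuous multiplicative functional $\X$ of degree $2$, with $\X^1_I=X_I$, such that:
\begin{enumerate}
\item[(a)] almost surely, $\X$ has finite $p$-variation for every $p\in(2\rho,3)$;
\item[(b)] for every interval $I$ and every sequence of dissections of $I$ with mesh tending to zero, the second iterated integrals over $I$ of the piecewise linear interpolations of $X$ converge to $\X^2_I$ in probability.
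\end{enumerate}
\end{theorem}

The lift of $X$ is this functional, extended to all degrees as in Section \ref{sec:rp}. This qualitative description is all that we take from the literature. Our first step is to choose a convenient clock.

\begin{lemma}\label{clock}
In proving Theorem \ref{main} we may assume that $T=1$ and that, with $L=1+2K^\rho$,
\begin{equation}\label{H}
V_\rho(R_X;I^2)^\rho+V_\rho(R_Y;I^2)^\rho\le L|I|\qquad\text{for all intervals } I\subset[0,1].
\end{equation}
\end{lemma}

\begin{proof}
Let $w(s,t)$ be the left side of \eqref{H} for $I=[s,t]\subset[0,T]$. A grid on $[0,s]^2$ and a grid on $[s,t]^2$ are the diagonal blocks of a grid on $[0,t]^2$, so $w(0,s)+w(s,t)\le w(0,t)$. Hence $\phi(t)=(t/T+w(0,t))/L$ is strictly increasing, takes values in $[0,1]$, and satisfies $w(s,t)\le L(\phi(t)-\phi(s))$. Define
\[
\tau(u)=\sup\{t\in[0,T]:\phi(t)\le u\},\qquad u\in[0,1].
\]
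This map is nondecreasing, and it is onto $[0,T]$ because $\tau(\phi(t))=t$. It is therefore continuous.

If $\tau(u)<s<t<\tau(v)$, then $u<\phi(s)<\phi(t)\le v$, and so $w(s,t)\le L(v-u)$. Since $R_X$ and $R_Y$ are continuous, we may let $s\downarrow\tau(u)$ and $t\uparrow\tau(v)$ in any fixed grid sum. This gives $w(\tau(u),\tau(v))\le L(v-u)$, so $(X\circ\tau,Y\circ\tau)$ satisfies \eqref{H}. By (b) and the uniqueness of the extension, its lifts are $\X_{\tau(u),\tau(v)}$ and $\Y_{\tau(u),\tau(v)}$. Neither side of the inequality in Theorem \ref{main} changes under this substitution.
\end{proof}

Until the end of Section \ref{sec:main} we assume \eqref{H}. We let $\epsilon$ be any positive number with $\sup_t|X_t-Y_t|_{L^2}\le\epsilon$, and we set
\[
Z=X-Y,\qquad \alpha=\frac1{2\rho},\qquad \kappa=(3-\theta)\alpha-1.
\]
The assumption $\theta<3-2\rho$ says that $\kappa>0$. We will show that for all $n\ge1$, all $q\ge2$ and all intervals $I\subset[0,1]$,
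\begin{align}
|\X^n_I|_{L^q}+|\Y^n_I|_{L^q}&\le C|I|^{n\alpha},\label{size}\\
|\X^n_I-\Y^n_I|_{L^q}&\le C\epsilon^\theta|I|^{(n-\theta)\alpha}.\label{diff}
\end{align}
On any level, \eqref{size} is the special case of \eqref{diff} for the pairs $(X,0)$ and $(0,Y)$ with $\theta=0$. So it always suffices to prove \eqref{diff}.

The next lemma takes the place of the two-dimensional Young inequality.

\begin{lemma}\label{key}
Let $W$ be a component of $X$ or of $Y$, and let $(\xi_J)_{J\in\Dcal_m(I)}$ be a family of real random variables that is independent of $W$. Then, for $q\ge2$ and either choice of sign,
\[
\Big|\sum_{J\in\Dcal_m(I)}\xi_J\,W_{J^\pm}\Big|_{L^q}\le C\,2^{m(1-2\alpha)}\,|I|^\alpha\max_J|\xi_J|_{L^q}.
\]
\end{lemma}

\begin{proof}
The $4^m$ numbers $b_{JJ'}=E[W_{J^\pm}W_{J'^\pm}]$ are increments of $R_W$ over distinct cells of one grid on $I^2$. By H\"older's inequality and \eqref{H},
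\[
\sum_{J,J'}|b_{JJ'}|\le4^{m(1-1/\rho)}\,V_\rho(R_W;I^2)\le C\,4^{m(1-2\alpha)}|I|^{2\alpha}.
\]
Given $(\xi_J)$, the sum to be estimated is a centered Gaussian variable with variance $\sum b_{JJ'}\xi_J\xi_{J'}$. The square of its $L^q$ norm is therefore at most
\[
C\Big|\sum_{J,J'}b_{JJ'}\xi_J\xi_{J'}\Big|_{L^{q/2}}\le C\sum_{J,J'}|b_{JJ'}|\cdot\max_J|\xi_J|_{L^q}^2.\qedhere
\]
\end{proof}

\begin{prop}\label{low}
The bounds \eqref{size} and \eqref{diff} hold for $n=1,2$.
\end{prop}

\begin{proof}
Taking the grid with a single cell in \eqref{H} gives $|X_I|_{L^2}+|Y_I|_{L^2}\le C|I|^\alpha$. Also $|Z_I|_{L^2}\le2\epsilon$. Since $Z_I$ is Gaussian and $0\le\theta<1$,
\begin{equation}\label{one}
|Z_I|_{L^q}\le C\min(\epsilon,|I|^\alpha)\le C\epsilon^\theta|I|^{(1-\theta)\alpha}.
\end{equation}
This is the case $n=1$.

For $n=2$, write $[a,b]=a\otimes b-b\otimes a$. If $\x$ is the signature of a piecewise linear path $x$, then $A_J=\x^2_J-\frac12x_J\otimes x_J$ vanishes when $x$ is linear on $J$, and Chen's identity gives $A_J=A_{J^-}+A_{J^+}+\frac12[x_{J^-},x_{J^+}]$. Apply this to the interpolations of $X$ along $\Dcal_1(I),\Dcal_2(I),\dots$ and use Theorem \ref{FV}(b). We obtain L\'evy's series
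\[
\X^2_I=\frac12X_I\otimes X_I+\frac12\sum_{m\ge0}\ \sum_{J\in\Dcal_m(I)}[X_{J^-},X_{J^+}],
\]
which converges in probability. Subtracting the same series for $Y$,
\[
2(\X^2_I-\Y^2_I)=Z_I\otimes X_I+Y_I\otimes Z_I+\sum_{m\ge0}\ \sum_{J\in\Dcal_m(I)}\big([Z_{J^-},X_{J^+}]+[Y_{J^-},Z_{J^+}]\big).
\]
By the case $n=1$ and the Cauchy--Schwarz inequality, the first two terms have $L^q$ norm at most $C\epsilon^\theta|I|^{(2-\theta)\alpha}$.

The diagonal entries of the brackets are zero. Each off-diagonal entry is a signed sum of products $Z^i_{J^\mp}W_{J^\pm}$, where $W$ is $X^j$ or $Y^j$ with $j\ne i$, so that $Z^i$ is independent of $W$. By Lemma \ref{key} and \eqref{one}, the $m$-th term of the series has $L^q$ norm at most
\[
C\,2^{m(1-2\alpha)}|I|^\alpha\cdot\epsilon^\theta\big(2^{-m}|I|\big)^{(1-\theta)\alpha}=C\,2^{-m\kappa}\,\epsilon^\theta|I|^{(2-\theta)\alpha}.
\]
Summing over $m$ and using Fatou's lemma gives \eqref{diff}.
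\end{proof}

\section{Main estimates}\label{sec:main}

\subsection{The higher levels}

From level three on, the triangle inequality is enough.

\begin{theorem}\label{high}
The bounds \eqref{size} and \eqref{diff} hold for every $n\ge1$.
\end{theorem}

\begin{proof}
Let $n\ge3$, and assume both bounds on all lower levels, for every $q$. Using Chen's identity in $\ell$ rounds of halving, we get
\[
\X^n_I=\sum_{m<\ell}\ \sum_{J\in\Dcal_m(I)}\ \sum_{k=1}^{n-1}\X^k_{J^-}\otimes\X^{n-k}_{J^+}\ +\sum_{J\in\Dcal_\ell(I)}\X^n_J.
\]
Fix $p\in(2\rho,3)$. The last sum is bounded by $\max_J|\X^n_J|^{1-p/n}\sum_J|\X^n_J|^{p/n}$. It tends to zero almost surely as $\ell\to\infty$, because $n>p$ and $\X$ is continuous with finite $p$-variation. The same holds for $\Y$. Hence
\[
\X^n_I-\Y^n_I=\sum_{m\ge0}\ \sum_{J\in\Dcal_m(I)}\ \sum_{k=1}^{n-1}\Big((\X^k_{J^-}-\Y^k_{J^-})\otimes\X^{n-k}_{J^+}+\Y^k_{J^-}\otimes(\X^{n-k}_{J^+}-\Y^{n-k}_{J^+})\Big).
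\]
By the Cauchy--Schwarz inequality and the induction hypothesis in $L^{2q}$, each summand has $L^q$ norm at most $C\epsilon^\theta|J|^{(n-\theta)\alpha}$. As $n\ge3$, the $m$-th term of the series has norm at most
\[
C\,2^m\,\epsilon^\theta\big(2^{-m}|I|\big)^{(n-\theta)\alpha}\le C\,2^{-m\kappa}\,\epsilon^\theta|I|^{(n-\theta)\alpha}.
\]
Summing over $m$ gives \eqref{diff}.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{RX}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assumption on $\sigma$ says that $\lambda=(1-\theta)\alpha-1/\sigma$ is positive. For a dyadic interval $I$ and $1\le n\le N$, let
\[
U^n_I=|I|^{-n/\sigma}\big(|\X^n_I|+|\Y^n_I|+\epsilon^{-\theta}|\X^n_I-\Y^n_I|\big),
\]
and let $M=1\vee\sup_{n,I}U^n_I$. Fix $r\ge\max(2,Nq)$ with $r\lambda>1$. Since $|I|\le1$ and $n-\theta\ge n(1-\theta)$, Theorem \ref{high} gives $|U^n_I|_{L^r}\le C|I|^{n\lambda}\le C|I|^\lambda$. Bounding the supremum by a sum,
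\[
E[M^r]\le1+C\sum_{m\ge0}2^m\,2^{-mr\lambda}\le C.
\]
Lemma \ref{chain}, with $\eta=\epsilon^\theta$, shows that $\varrho^N_{\sigma\var}(\X,\Y)\le C\epsilon^\theta M^N$ almost surely. Take $L^q$ norms and let $\epsilon$ decrease to $\sup_t|X_t-Y_t|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{RX}]
Let $\theta_0=1-\rho/\gamma$. Every $\theta\in[0,\theta_0]$ satisfies $2\rho/(1-\theta)\le2\gamma<\sigma$. Moreover, $\frac1{2\gamma}+\frac1\rho>1$ is equivalent to $\theta_0<3-2\rho$. So Theorem \ref{main} applies with $\theta=\theta_0$ in the first case, and with $\theta=3-2\rho-\delta<\theta_0$ in the second.
\end{proof}

\section{An application}\label{sec:app}

Following Hairer \cite{H11}, one can lift a Gaussian field in its space variable and ask how the lift moves in time. Because Theorem \ref{main} involves only the marginal covariances, a variation bound at each fixed time is enough.

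\begin{cor}
Let $\psi_t(x)$, $t\in[0,1]$, $x\in[0,T]$, be a centered $\R^d$-valued Gaussian field with independent components, continuous in $x$. Suppose that for some $\rho\in[1,\frac32)$ and $\nu>0$, and all $s,t$,
\[
V_\rho(R_{\psi_t};[0,T]^2)\le K,\qquad \sup_x|\psi_t(x)-\psi_s(x)|_{L^2}\le K|t-s|^\nu.
\]
Let $\Psi_t$ be the lift of $\psi_t$, and let $0<\theta<3-2\rho$ and $\sigma>2\rho/(1-\theta)$. Then $t\mapsto\Psi_t$ has a modification which is H\"older continuous of every order less than $\nu\theta$ for the metric $\varrho^{\lfloor\sigma\rfloor}_{\sigma\var}$.
\end{cor}

\begin{proof}
Theorem \ref{main} gives $|\varrho^{\lfloor\sigma\rfloor}_{\sigma\var}(\Psi_s,\Psi_t)|_{L^q}\le C|t-s|^{\nu\theta}$ for every $q$. Apply Kolmogorov's continuity theorem in the Polish space of geometric $\sigma$-rough paths.
\end{proof}

The stationary stochastic heat equation of \cite[Section 5.2]{RX13} has $\rho=1$ and $\nu=\frac14$. For $\sigma>2$ we recover the H\"older exponents below $\frac14-\frac1{2\sigma}$ found there, without the uniform bound on the $1$-variation of $R_{(\psi_s,\psi_t)}$.

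\section{Appendix}

This is the deterministic part of Kolmogorov's argument. One exponent suffices, since all levels have already been estimated.

\begin{lemma}\label{chain}
Let $\x,\y$ be continuous multiplicative functionals of degree $N$ on $[0,1]$, and let $\sigma,M\ge1$ and $\eta>0$. Suppose that for every dyadic interval $I$ and $1\le n\le N$,
\[
|\x^n_I|,\ |\y^n_I|\le M|I|^{n/\sigma},\qquad |\x^n_I-\y^n_I|\le\eta M|I|^{n/\sigma}.
\]
Then $\varrho^N_{\sigma\var}(\x,\y)\le N\eta\,(cM)^N$, where $c=2/(1-2^{-1/\sigma})$.
\end{lemma}

\begin{proof}
Let $s<t$ be dyadic rationals. The maximal dyadic intervals contained in $[s,t]$ form a dissection $I_1,\dots,I_k$ in which no length occurs more than twice. Hence $\sum_j|I_j|^{1/\sigma}\le c\,(t-s)^{1/\sigma}$. By Chen's identity,
\[
\x^n_{s,t}=\sum_{n_1+\dots+n_k=n}\x^{n_1}_{I_1}\otimes\dots\otimes\x^{n_k}_{I_k},
\]
and likewise for $\y$. In each product at most $n$ of the indices $n_j$ are nonzero. Changing the corresponding factors from $\x$ to $\y$ one at a time, we find
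\[
|\x^n_{s,t}-\y^n_{s,t}|\le n\eta M^n\!\!\sum_{n_1+\dots+n_k=n}\ \prod_j|I_j|^{n_j/\sigma}
\le n\eta M^n\Big(\sum_j|I_j|^{1/\sigma}\Big)^n\le n\eta\,(cM)^n(t-s)^{n/\sigma}.
\]
By continuity the resulting bound holds for all $s<t$. Raise it to the power $\sigma/n$ and sum over a dissection of $[0,1]$.
\end{proof}

\end{document}
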